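\documentclass{amsart}
\usepackage{amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{Theorem}[subsection]{Theorem}
\newtheorem{Proposition}[subsection]{Proposition}
\newtheorem{Lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[subsection]{Definition}
\newtheorem{Example}[subsection]{Example}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\e}{\mathbf e}
\newcommand{\X}{\mathrm X}
\newcommand{\rH}{\mathrm H}
\newcommand{\W}{\mathsf W}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\pfaff}{pfaff}
\DeclareMathOperator{\Arf}{Arf}
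\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\car}{char}

\begin{document}

\title[Index and Cyclic Decomposition over a Higher Local Field]
{Hasse Invariant, Index, and Cyclic Decomposition over a Higher Local Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Brussel's Hasse invariant, with its pfaffian index formula and its decomposition
into cyclic algebras, to the whole prime-to-$p$ Brauer group of any henselian field with
finite residue field of characteristic $p$. We also give an index formula for every Brauer class
over an iterated Laurent series field over a $p$-adic field.

We then determine the higher local fields over which all central division algebras are tensor products
of cyclic algebras. They are the ordinary local fields, and the fields $K((t))$ with $K$ a local
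field that is not an odd-degree extension of $\Q_2$.
\end{abstract}

\maketitle

\section{Introduction}

A central division algebra over a local field is described by a single element of $\Q/\Z$.
This invariant, due to Hasse \cite{Ha}, is additive, its denominator is the index,
and it exhibits the algebra as cyclic. Kato \cite{Ka} extended the invariant map to local fields of
dimension $d$, where it is defined in cohomological degree $d+1$.

Brussel \cite{Br22} found a generalization that stays in the Brauer group.
Let $F$ be henselian, with value group $\Z^d$ and finite residue field of characteristic $p$.
To each class of prime-to-$p$ order in $2\Br(F)$ he attaches a skew-symmetric matrix $A$ over $\Q/\Z$.
He proves that the index is the order of the pfaffian subgroup of $A$, and that the division algebra
is a tensor product of cyclic algebras, one for each $2$-block of $A$.
Two kinds of classes are left out: the tame classes not divisible by $2$,
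to which he shows that his map does not extend, and the $p$-primary classes.
In this paper we treat both.

We first remove the restriction to $2\Br(F)$, and the hypothesis on the value group.
The missing datum is a quadratic form $Q$ over $\F_2$ that refines the totally ramified part of $A$.
For $n$ a power of a prime $\ell\neq p$ we construct an isomorphism, independent of the choice of uniformizers,
\[\Inv:{}_n\Br(F)\overset{\sim}{\longrightarrow}\{(A,Q)\}/\!\sim\]
Every class has a representative in which $Q$ vanishes on its radical. For any such representative
$\ind(\alpha)=|\pfaff(A)|$, and the division algebra is a tensor product of cyclic algebras whose
degrees are the orders of the $2$-blocks of $A$ (Theorems~\ref{inv} and~\ref{main}).

For example, let $F=\F_q((x_1))\cdots((x_d))$ with $q$ odd, let $m$ be the $2$-part of $q-1$, and let
$\alpha=\sum_{i<j}(x_i,x_j)_m$. Then $Q=\sum_{i<j}w_iw_j$, which vanishes on its radical
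unless $d\equiv3\pmod 4$. In that case we add $w_1^2$ to $Q$ and $\frac12$ to the entry $a_{01}$.
The index is therefore $2m^{(d-1)/2}$ if $d\equiv 3\pmod 4$, and $m^{\lfloor d/2\rfloor}$ otherwise.
The case $d=3$ is the counterexample of \cite[\S11]{Br22} to the uncorrected formula.

Next we let the residue field be a local field $K$. For every tame class of prime-power order we prove a formula
\[\ind(\alpha)=\lcm\big(Nf,\ |(a+\kappa-E)\wedge\exp B|\big)\]
(Theorem~\ref{local}). Here $N$ and $f$ come from the Smith form of the ramification data,
$\exp B$ lists the pfaffians of the totally ramified part, $a$ is a classical Hasse invariant,
$E$ is built from Hilbert symbols of $K$, and $\kappa$ is an explicit correction of order at most $2$.
For $K$ a $p$-adic field this computes the index on all of $\Br\big(K((t_2))\cdots((t_d))\big)$,
including the $p$-primary part.

Finally we ask whether the structure theorem holds on the whole Brauer group of a higher local field $F$,
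and give a complete answer (Theorem~\ref{class}). It holds if and only if $F$ has dimension one, or
$F=K((t))$ with $K$ a local field that is not an odd-degree extension of $\Q_2$.
In particular it fails for every two-dimensional local field of mixed characteristic.
One case of the index problem remains. If $F$ has dimension at least three and the local field $K$ in its
residue tower has characteristic $p$, we have no formula for the classes that are wild
even for the valuation with residue field $K$.

Pfaffian subgroups were introduced in \cite{Br01}, for strictly henselian fields. Like \cite{Br22}, we
rest on the theory of tame division algebras of Jacob, Tignol and Wadsworth \cite{JW,TW}.
Recording the relation $(x,x)=(-1,x)$ by a quadratic form over $\F_2$ is a device familiar from Clifford algebras.
For a local residue field, Chipchakov \cite{Ch14} determined which pairs of index and period occur;
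Theorem~\ref{local} gives the index of each individual class.
Some cases of Theorem~\ref{class} are close to known results.
The algebra we use in dimension at least three is an abelian crossed product of the kind studied in \cite{AS},
and when $\car K=p$ its noncyclicity also belongs to the theory of nondegenerate algebras \cite{AS,Mou}.
Over $K((t))$ the wild case follows from Aravire--Jacob \cite{AJ}, and subfields in the tame case were studied in \cite{Br97}.
Our argument in mixed characteristic uses Kurihara's exponential map \cite{Ku98}, and is suggested by his
restrictions on cyclic extensions of large degree \cite{Ku87}.

Sections~\ref{prelim} and~\ref{std} reduce the index of a tame class to linear algebra and one class
over an extension of the residue field. Section~\ref{finite} treats finite residue fields,
Section~\ref{locsec} treats local residue fields, and Section~\ref{decomp} contains the classification.

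\section{Preliminaries}\label{prelim}

A {\it local field} is complete and discretely valued with finite residue field.
It has dimension one, and a local field of dimension $d>1$ is a complete discretely valued field whose
residue field has dimension $d-1$. Division algebras are central and finite-dimensional.
We write $|x|$ for the order of an element of an abelian group.

\subsection{Cyclic Classes}
Let $\X(F)=\rH^1(F,\Q/\Z)$, and let $(\theta,t)\in\Br(F)$ be the cyclic class of $\theta\in\X(F)$ and $t\in F^\times$.
Suppose $\zeta\in F$ is a primitive $m$-th root of unity and $e\mid m$.
Let $(y)_e^*$ be the Kummer character of $y$, normalized by $\zeta^{m/e}\mapsto1/e$,
and put $(y,z)_e=((y)_e^*,z)=\frac me(y,z)_m$. Then $(y,z)_e=-(z,y)_e$ and $(y,y)_e=(-1,y)_e$.
Bilinearity gives
\begin{equation}\label{square}
(y,x)_e+(z,x')_e+(x,x')_e=(xz,\,x'/y)_e-(y,z)_e
\end{equation}
A division algebra whose degree is a prime power equal to its period has no proper tensor factor.
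So it is a tensor product of cyclic algebras only if it is cyclic.

\subsection{Pfaffians}
Fix a prime $\ell$, put $R=\Z_{(\ell)}$, and identify the $\ell$-part of $\Q/\Z$ with $\Q/R$.
Let $\Lambda=R^d$, with basis $\e_1,\dots,\e_d$ and dual $\Lambda^*$.
For $\xi\in\ext\Lambda_\Q$ let $|\xi|$ be its order modulo $\ext\Lambda$.
We identify a skew-symmetric rational matrix $B$ with $\sum_{i<j}B_{ij}\e_i\wedge\e_j$. Then
\[\exp B=\sum_{i\geq0}B^{\wedge i}/i!=\sum_{J}\Pf(B_J)\,\e_J\]
where $B_J$ runs over the principal submatrices of even size.
Thus $|\exp B|$ is the order of the {\it pfaffian subgroup} $\pfaff(B)\leq\Q/R$ generated by the $\Pf(B_J)$.
Adding an element of $\ext^2\Lambda$ to $B$ multiplies $\exp B$ by a central unit of $\ext\Lambda$.

In a suitable basis $B$ has the {\it block form}
\begin{equation}\label{block}
B\equiv\sum_{j=1}^r\tfrac1{m_j}\e_{2j-1}\wedge\e_{2j}\pmod{\ext^2\Lambda}
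\end{equation}
whose {\it block orders} $m_1\geq\dots\geq m_r>1$ are powers of $\ell$.
Put $\Lambda_B=\Lambda+B\Lambda^*$ and $N=m_1\cdots m_r$.
The row subgroup $\Lambda_B/\Lambda$ is isomorphic to $\prod_j(\Z/m_j)^2$, so it determines the block orders.

\begin{Lemma}\label{exterior}
Let $\omega=N\exp B$.
\begin{enumerate}[\rm(a)]
\item $\omega$ is a primitive element of $\ext\Lambda$. In particular $|\pfaff(B)|=N$.
\item For $c\in\Lambda_\Q$, $|c\wedge\omega|$ is the order of $c$ modulo $\Lambda_B$.
\item If $B$ is in block form and $E\in\ext^2\Lambda_B$, then
$E\wedge\omega\equiv\big(\sum_jm_jE_{2j-1,2j}\big)\omega$ modulo $\ext\Lambda$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We may assume equality in \eqref{block}. Then $\omega=\prod_j(m_j+\e_{2j-1}\wedge\e_{2j})$, which gives (a).
The lattice $\Lambda_B$ has the basis $\e_i'=\e_i/m_j$ for $i\in\{2j-1,2j\}$, and $\e_i'=\e_i$ for $i>2r$.
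The elements $\e_i'\wedge\omega$ are integral and primitive, and no two have a monomial in common. This gives (b).
Finally, $\e_i'\wedge\e_{i'}'\wedge\omega$ is integral unless $\{i,i'\}$ is a block, and
$\e_{2j-1}'\wedge\e_{2j}'\wedge\omega\equiv\omega/m_j$.
The coefficient of $\e_{2j-1}'\wedge\e_{2j}'$ in $E$ is $m_j^2E_{2j-1,2j}\in R$, and (c) follows.
\end{proof}

\section{Standard Setup}\label{std}

\subsection{}\label{setup}
Let $(F,v)$ be a henselian field with residue field $k$ and arbitrary value group $\Gamma$.
We use the following notation.
\begin{enumerate}[\quad$\circ$]
\item $\ell$ is a prime.
\item $m$ is the number of roots of unity of $\ell$-power order in $k$, assumed finite.
\item $\zeta\in F$ is the lift of a primitive $m$-th root of unity of $k$.
\item $\varepsilon=(-1)_m^*$, which has order $2$ if $m$ is even and is zero otherwise.
\end{enumerate}
We identify $\X(k)$ and $\Br(k)$ with their unramified lifts to $F$.
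A class is {\it tame} if the maximal tamely ramified extension splits it.
Every class of order prime to $\car k$ is tame.

\subsection{Tame Division Algebras}\label{facts}
We use the following results; see also \cite[Chapters 7, 8]{TW}.
\begin{enumerate}[\rm(a)]
\item The inertially split classes are generated by $\Br(k)$ and the $(\chi,x)$ with $\chi\in\X(k)$.
The {\it ramification map} $(\chi,x)\mapsto\chi\otimes v(x)\in\Hom(G_k,\Gamma\otimes\Q/\Z)$ is defined on
these classes, and has kernel $\Br(k)$ \cite[\S5]{JW}.
\item A tame division algebra $D$ is similar to $S\otimes T$, with $S$ inertially split and $T$ tame and totally ramified
\cite[Lemma 6.2]{JW}, and $T$ is a tensor product of symbol algebras \cite{Dr}.
If $S$ has ramification $h$, the center of $\overline D$ is the fixed field of $h^{-1}(\Gamma_T/\Gamma)$
\cite[Theorems 5.6, 6.3]{JW}. Its unramified lift embeds in $D$ \cite[\S2]{JW}.
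\item If the $v(x_i)$ are independent in $\Gamma/\ell$ and $m_j\mid m$, then $\bigotimes_j(x_{2j-1},x_{2j})_{m_j}$ is a
totally ramified division algebra, with value group generated by $\Gamma$ and the $v(x_{2j-1})/m_j$, $v(x_{2j})/m_j$.
Its tensor product with an inertial division algebra is a division algebra \cite[Theorem 1]{Mo}.
\end{enumerate}

\subsection{Regular Presentations}\label{pres}
By (a), (b) and bilinearity, every tame class of $\ell$-power order has a {\it presentation}
\begin{equation}\label{presentation}
\alpha=\beta+\sum_{i=1}^d(\chi_i,x_i)+\sum_{1\leq i\leq j\leq d}b_{ij}(x_i,x_j)_m
\end{equation}
Here the $v(x_i)$ are independent in $\Gamma/\ell$, the elements $\beta\in\Br(k)$ and $\chi_i\in\X(k)$ have $\ell$-power order,
and $b_{ij}\in R$. Note that we allow diagonal terms. Put
\[\chi=\sum_i\chi_i\e_i:G_k\to\Lambda_\Q/\Lambda,\qquad
B=\tfrac1m\sum_{i<j}b_{ij}\e_i\wedge\e_j,\qquad Q(w)=\sum_{i\leq j}b_{ij}w_iw_j\]
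If $m$ is even, $Q$ is a quadratic form on $\Lambda^*/2$ with values in $\F_2$, and its polar form is $mB$ mod $2$.
If $m$ is odd we set $Q=0$.

Call the presentation {\it regular} if $Q$ vanishes on the radical of its polar form.
Every presentation is easily made regular. Indeed $Q$ is linear on the radical, so it agrees there with
some linear form $\sum\lambda_iw_i$. Adding $\lambda_i$ to $b_{ii}$ and $\lambda_i\varepsilon$ to $\chi_i$
gives a regular presentation of the same class.

A basis change in $\Lambda$ replaces the $x_i$ by monomials in them, with exponents read modulo a large power of $\ell$.
Expanding \eqref{presentation} by bilinearity and skew-symmetry preserves $\beta$ and the tensors $\chi$, $B$, $Q$.
So we may put $B$ in block form, with $m_j\mid m$. If the presentation is regular and $m$ is even, then
\begin{equation}\label{Qblock}
Q=\sum_{m_j=m}\big(w_{2j-1}w_{2j}+s_jw_{2j-1}^2+t_jw_{2j}^2\big)\qquad(s_j,t_j\in\{0,1\})
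\end{equation}
and the Arf invariant of $Q$ modulo its radical is $\Arf(Q)=\sum s_jt_j$.
Put $s_j=t_j=0$ if $m_j<m$ or $m$ is odd. A regular presentation then reads
\begin{equation}\label{adapted}
\alpha=\beta+\sum_{i=1}^d(\chi_i,x_i)+\sum_{j=1}^r\Big((x_{2j-1},x_{2j})_{m_j}+s_j(\varepsilon,x_{2j-1})+t_j(\varepsilon,x_{2j})\Big)
\end{equation}
Let $Z/k$ be the fixed field of $\chi^{-1}(\Lambda_B/\Lambda)$, and put $f=[Z:k]$.
Thus $f$ is the order of the image of $\chi$ in $\Lambda_\Q/\Lambda_B$.
Over $Z$ the $\chi_i$ with $i>2r$ vanish, and there are $y_j,z_j\in Z^\times$ with
\[\chi_{2j-1}|_Z=(y_j)_{m_j}^*,\qquad\chi_{2j}|_Z=(z_j)_{m_j}^*\]

\begin{Proposition}\label{reduce}
Assume \eqref{setup}, and let $\alpha$ be given by \eqref{adapted}. Then $\ind(\alpha)=Nf\ind(\bar\alpha)$, where
\[\bar\alpha=\beta_Z-\sum_{j=1}^r\big((-1)^{s_j}y_j,\,(-1)^{t_j}z_j\big)_{m_j}\in\Br(Z)\]
\end{Proposition}

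\begin{proof}
Let $T=\bigotimes_j(x_{2j-1},x_{2j})_{m_j}$. The map $\e_i\mapsto v(x_i)$ embeds $\Lambda_\Q/\Lambda$ in $\Gamma\otimes\Q/\Z$,
and identifies $\Lambda_B/\Lambda$ with $\Gamma_T/\Gamma$.
The class $\alpha-[T]$ is inertially split, and its ramification is congruent to $\chi$ modulo $\Lambda_B$.
By \ref{facts}(b) the unramified lift $F_Z$ of $Z$ embeds in the division algebra of $\alpha$.
Hence $\ind(\alpha)=f\ind(\alpha_{F_Z})$.

By \eqref{square}, $\alpha_{F_Z}=\bar\alpha+\sum_j(x'_{2j-1},x'_{2j})_{m_j}$, where each $x_i'/x_i$ is a unit.
By \ref{facts}(c) this class has index $N\ind(\bar\alpha)$.
\end{proof}

\section{Hasse Invariant for the Whole Tame Brauer Group}\label{finite}

\subsection{}\label{fsetup}
Assume \eqref{setup}, with $k$ finite and $\ell\neq\car k$. Let $n$ be a power of $\ell$ divisible by $m$.
As in \cite{Br22}, let $V=F^{\times1/n}/F^\times$. We write $V$ additively, and let
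$x^y\in F^\times/F^{\times n}$ be the $n$-th power of a representative of $y\in V$.
Let $\e_0\in V$ be the class of a primitive $mn$-th root of unity with $x^{\e_0}=\zeta$,
and let $\chi_0\in\X(k)$ be a character of order $n$ with $\frac nm\chi_0=(\zeta)_m^*$.

By Hensel's lemma $y\mapsto v(x^y)$ induces an isomorphism $V/\langle\e_0\rangle\simeq\Gamma/n$.
So $V$ is a free $\Z/n$-module. A basis consists of $\e_0$ and roots $\e_i=x_i^{1/n}$, where the $v(x_i)$
form an ordered basis of $\Gamma/\ell$. Let $\bar y$ be the image of $y$ in $\Gamma/2$ if $m$ is even, and $\bar y=0$ if $m$ is odd.

\begin{Definition}
Consider the pairs $(A,Q)$ with the following properties.
\begin{enumerate}[\rm(a)]
\item $A\in\ext^2V\otimes\frac1n\Z/\Z$, and the image of $A$ modulo $\e_0$ is killed by $m$.
This image is then $b/m$ for a unique $b\in\ext^2(\Gamma/m)$.
\item If $m$ is even, $Q\in\mathrm S^2(\Gamma/2)$ has the same image as $b$ in $\ext^2(\Gamma/2)$. If $m$ is odd, $Q=0$.
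\end{enumerate}
Let $\W_n$ be the group of these pairs, taken modulo the pairs $(\frac12\e_0\wedge y,\,\bar y^2)$, $y\in V$, when $m$ is even.
Write $[A,Q]$ for the class of $(A,Q)$. A pair is {\it regular} if $Q$, viewed as a quadratic form on $\Hom(\Gamma,\F_2)$,
vanishes on the radical of its polar form.
\end{Definition}

\begin{Theorem}\label{inv}
Assume \eqref{fsetup}. There is a unique isomorphism $\Inv:{}_n\Br(F)\to\W_n$ such that for all $y,z\in V$,
\[\Inv(\chi_0,x^y)=[\tfrac1n\e_0\wedge y,\,0],\qquad\Inv(x^y,x^z)_m=[\tfrac1my\wedge z,\,\bar y\bar z]\]
\end{Theorem}

\begin{proof}
Choose a basis as in \eqref{fsetup}. The kernel of $\mathrm S^2(\Gamma/2)\to\ext^2(\Gamma/2)$ consists of the squares,
so each element of $\W_n$ has a unique representative in which $Q$ has no square terms.
Thus $\W_n$ is the direct sum of the cyclic groups generated by the $[\frac1n\e_0\wedge\e_i,0]$, of order $n$,
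and the $[\frac1m\e_i\wedge\e_j,\bar\e_i\bar\e_j]$ for $0<i<j$, of order $m$.
Send these generators to $(\chi_0,x_i)$ and $(x_i,x_j)_m$.

Suppose a class \eqref{presentation} without diagonal terms is zero.
Making the presentation regular does not change $B$, so $N=1$ by Proposition~\ref{reduce}.
Then $B$ is integral, and $\chi=0$ by \ref{facts}(a). So our map is injective.
Any $\alpha\in{}_n\Br(F)$ has a presentation without diagonal terms in finitely many of the chosen $x_i$,
and $\beta=0$ since $k$ is finite.
From $n\alpha=0$ we get $n\chi_i=0$, so $\chi_i\in\langle\chi_0\rangle$. So our map is surjective. Let $\Inv$ be its inverse.

Both formulas are additive in $y$ and $z$, so we check them on the basis.
They follow from skew-symmetry, from $\Br(k)=0$, from $(\zeta,x_i)_m=\frac nm(\chi_0,x_i)$, and, when $m$ is even, from
\[\Inv(x_i,x_i)_m=\tfrac n2\Inv(\chi_0,x_i)=[\tfrac12\e_0\wedge\e_i,0]=[0,\bar\e_i^2]\]
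Uniqueness holds because these classes generate ${}_n\Br(F)$.
\end{proof}

In a basis, $A=\e_0\wedge c+B$ is a skew-symmetric matrix over $\frac1n\Z/\Z$, involving only $\e_0$ and finitely many
$\e_1,\dots,\e_d$. The equation $\Inv(\alpha)=[A,Q]$ says that $\alpha$ has a presentation with data
$\chi_i=nc_i\chi_0$, $B$ and $Q$. So every class has a regular representative, found as in \eqref{pres}.
If $\alpha\in2\Br(F)$ the polar form is zero, so the regular representative has $Q=0$,
and we recover the matrix of \cite[\S10]{Br22}.

\begin{Theorem}\label{main}
Assume \eqref{fsetup}. Let $\alpha\in{}_n\Br(F)$, and let $(A,Q)$ be any regular representative of $\Inv(\alpha)$. Then
\[\ind(\alpha)=|\pfaff(A)|\]
The division algebra of $\alpha$ is a tensor product of cyclic division algebras whose degrees are the block orders of $A$.
\end{Theorem}

\begin{proof}
We have $\exp A=\exp B+\e_0\wedge c\wedge\exp B$, and $c$ generates the image of $\chi$.
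By Lemma~\ref{exterior}(a) and (b), $|\exp A|=N\,|c\wedge\omega|=Nf$.
This is $\ind(\alpha)$ by Proposition~\ref{reduce}, since $\Br(Z)=0$.

Let $d_0\geq d_1\geq\cdots$ be the block orders of $A$. Their product is $\ind(\alpha)$, by Lemma~\ref{exterior}(a) applied to $A$.
It therefore suffices to write $\alpha=\sum_j(\theta_j,u_j)$ with $d_j\theta_j=0$.
We use induction on $d$. If $A=0$ then $Q=0$ by regularity, and $\alpha=0$.
Otherwise $d_0=|A|$, and we compare it with $m_1=|B|$.

\smallskip\noindent{\bf I.} Suppose $d_0=m_1$. Put $B$ in block form, and write $c_1=a/m_1$, $c_2=a'/m_1$. Then
\[A=\tfrac1{m_1}(\e_1+a'\e_0)\wedge(\e_2-a\e_0)+A'\]
where $A'$ involves only $\e_0,\e_3,\dots,\e_d$. So $A'$ has block orders $d_1,d_2,\dots$.
By \eqref{square} and $\Br(k)=0$, the terms of \eqref{adapted} that involve $x_1$ or $x_2$ add up to one symbol of degree $m_1$.
The other terms form a regular presentation with matrix $A'$, and induction applies.

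\smallskip\noindent{\bf II.} Suppose $d_0>m_1$. Then $c$ has order $d_0$, and we choose the basis so that $c=\e_1/d_0$.
Write $B=\frac1{m_1}z\wedge\e_1+B'$, where $z$ and $B'$ involve only $\e_2,\dots,\e_d$.
After putting $B'$ in block form we have
\[A=\tfrac1{d_0}\big(\e_0+\tfrac{d_0}{m_1}z\big)\wedge\e_1+\sum_{j\geq1}\tfrac1{d_j}\e_{2j}\wedge\e_{2j+1}\]
which is a block form of $A$. Put
\[\theta=\tfrac n{d_0}\chi_0+(x^z)_{m_1}^*,\qquad\alpha'=(\theta,x_1)+\sum_{j\geq1}(x_{2j},x_{2j+1})_{d_j}\]
By Theorem~\ref{inv}, $\Inv(\alpha')=[A,Q']$ for some $Q'$. If $m$ is odd then $\alpha=\alpha'$.
If $m$ is even then $Q-Q'$ is a square, so $\alpha-\alpha'=(\varepsilon,u)$ for some $u\in F^\times$.
Since $m_1$ divides $d_0/2$, we have $\varepsilon=\frac n2\chi_0=\frac{d_0}2\theta$.
So $\alpha$ is obtained from $\alpha'$ by replacing $(\theta,x_1)$ with $(\theta,x_1u^{d_0/2})$.
\end{proof}

\section{Index over a Local Residue Field}\label{locsec}

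\subsection{}\label{lsetup}
Assume \eqref{setup}, with $k=K$ a local field. We use local class field theory as in \cite{Se}.
If $\ell=\car K$ then $m=1$, and Proposition~\ref{reduce} gives $\ind(\alpha)=\lcm(f,|\beta|)$ for tame $\alpha$.
So assume $\ell\neq\car K$. We allow $\ell$ to be the residue characteristic of $K$.

The Galois group of the maximal abelian pro-$\ell$ extension of $K$ is $G\simeq\Z/m\times\Z_\ell^s$, with $s\geq1$.
Let $g_0$ be the image of $\zeta$ under the reciprocity map. It generates the torsion subgroup $G_0$, and
$\inv(\psi,\zeta)=\psi(g_0)$ for every character $\psi$ of $G$. Let $g_1,\dots,g_s$ be a basis of a complement.
Choose $u_0,\dots,u_s\in K^\times$ with $(u_i)_m^*(g_j)=\delta_{ij}/m$,
and a skew-symmetric integer matrix $H=(h_{ij})$ with
\[\inv(u_i,u_j)_m=h_{ij}/m\qquad(0\leq i<j\leq s)\]
The next lemma shows that $H$ also computes the Hilbert symbols we need over abelian extensions of $K$.

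\begin{Lemma}\label{hilbert}
Assume \eqref{lsetup}. Let $Z/K$ be abelian of $\ell$-power degree $f$, and let $e\mid m$.
Let $\psi,\psi'$ be characters of $G$ with $\psi|_Z=(y)_e^*$ and $\psi'|_Z=(z)_e^*$,
and let $c,c'\in\Q^{s+1}$ lift their values on $g_0,\dots,g_s$. Then
\[\inv_Z(y,z)_e=fe\,c^{\mathrm t}Hc'+\begin{cases}\frac12(mc_0)(mc_0')&\text{if $f=1$ and $e=m$ is even}\\0&\text{otherwise}\end{cases}\]
\end{Lemma}

\begin{proof}
If $f=1$ then $y=\prod u_i^{ec_i}$ and $z=\prod u_i^{ec_i'}$ modulo $e$-th powers.
The invariant of $(u_i,u_i)_e=(u_i,-1)_e$ is $\frac12$ if $i=0$ and $e=m$ is even, and is zero otherwise.
The formula follows by bilinearity.

Let $f>1$, and let $U<G$ be the subgroup fixing $Z$. Identify $\frac1e\Z/\Z$ and $\mu_e$ with $\Z/e$.
Then $\psi,\psi'$ restrict to homomorphisms $\eta,\eta':U\to\Z/e$, and the $(u_i)_e^*$ become $\xi_i:G\to\Z/e$.
Symbols are cup products, up to a universal sign. Corestriction commutes with inflation and preserves local invariants.
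So it suffices to prove that $\nu=\cores_U^G(\eta\cup\eta')$ satisfies
\begin{equation}\label{nu}
\nu=\sum_{i<j}fe^2(c_ic_j'-c_jc_i')\,\xi_i\cup\xi_j
\end{equation}
By the K\"unneth formula,
\[\rH^2(G,\Z/e)=\rH^2(G_0,\Z/e)\oplus\bigoplus_{i<j}(\Z/e)\,\xi_i\cup\xi_j\]

To find the coefficients of the $\xi_i\cup\xi_j$, pull back along the map $P=\Z^{s+1}\to G$ given by the $g_i$.
This kills the first summand and is injective on the rest.
The preimage $P'$ of $U$ has index $f$, and on it $\eta,\eta'$ lift to the $R$-valued linear forms $ec,ec'$.
Now $\rH^2(P,R)\subset\rH^2(P',R)$ are lattices in the same space of rational alternating forms,
and $\cores\circ\res=f$. So corestriction is multiplication by $f$, and we get the coefficients in \eqref{nu}.

It remains to show that $\nu$ restricts to zero on $G_0$.
Let $U_0=U\cap G_0$ have order $t$ and generator $g=g_0^{m/t}$.
We have $\rH^2(G_0,\Z/e)=\Z/e$ and $\rH^2(U_0,\Z/e)=(\Z/e)/t$. Restriction is the projection,
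so corestriction is multiplication by $m/t$. On $U_0$ the class $\eta\cup\eta'$ is
$\sum_{i=0}^{t-1}\eta(g^i)\eta'(g)=\binom t2\eta(g)\eta'(g)$. The double coset formula gives
\[\res_{G_0}\nu=[G:UG_0]\,\frac{m(t-1)}2\,\eta(g)\eta'(g)\in\Z/e\]
If this is nonzero, then $e=m$ is even, $G=UG_0$, and $\eta(g)$ is odd.
The last condition forces $t=m$, so $G_0\leq U$ and $U=G$. This contradicts $f>1$.
\end{proof}

\subsection{The Invariants}\label{data}
Let $\alpha$ have a regular presentation \eqref{presentation}, in any basis.
Let $a\in\Q$ lift $\inv(\beta)$. Let $C$ be a rational matrix whose rows $\gamma_0,\dots,\gamma_s\in\Lambda_\Q$
lift $\chi(g_0),\dots,\chi(g_s)$. Then
\[N^2=[\Lambda_B:\Lambda],\qquad f=\Big[\Lambda_B+\sum_iR\gamma_i:\Lambda_B\Big]\]
and we put
\[E=C^{\mathrm t}HC=\sum_{i<j}h_{ij}\,\gamma_i\wedge\gamma_j\]
If $m$ is odd or $f>1$, put $\kappa=0$. Otherwise choose $w\in\Lambda^*$ with $Bw\equiv\gamma_0\pmod\Lambda$,
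and let $\kappa\in\{0,\frac12\}$ lift
\[\tfrac12Q(w)+\Arf(Q)\inv(-1,-1)_m\]
Two choices of $w$ differ modulo $2$ by an element of the radical, so $\kappa$ is well defined.

\begin{Theorem}\label{local}
Assume \eqref{lsetup}, and let $\alpha\in\Br(F)$ have $\ell$-power order. In the notation \eqref{data},
\[\ind(\alpha)=\lcm\big(Nf,\ |(a+\kappa-E)\wedge\exp B|\big)\]
That is, $\ind(\alpha)$ is the least common multiple of $Nf$ and the orders in $\Q/R$ of the numbers
\[(a+\kappa)\Pf(B_J)-\tfrac{d}{dt}\Pf(B_J+tE_J)\big|_{t=0}\]
where $J$ runs over the subsets of $\{1,\dots,d\}$ of even size, including the empty set.
\end{Theorem}

\begin{proof}
The formula is invariant under basis change in $\Lambda$, so we may assume \eqref{adapted}.
We claim that the class $\bar\alpha$ of Proposition~\ref{reduce} has invariant
\begin{equation}\label{invbar}
\inv_Z(\bar\alpha)=f\Big(a+\kappa-\sum_jm_jE_{2j-1,2j}\Big)
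\end{equation}
We have $\inv_Z(\beta_Z)=fa$. The $j$-th symbol in $\bar\alpha$ is the sum of $(y_j,z_j)_{m_j}$ and the restriction to $Z$ of
\[\delta_j=s_j(\chi_{2j},-1)+t_j(\chi_{2j-1},-1)+s_jt_j(-1,-1)_m\in{}_2\Br(K)\]
If $m$ is odd then $\delta_j=0$, and if $m$ is even and $f>1$ then $Z$ splits $\delta_j$.
In these cases \eqref{invbar} follows from Lemma~\ref{hilbert}.

Suppose $m$ is even and $f=1$. For a block with $m_j=m$ we have
$\chi_{2j-1}(g_0)=w_{2j}/m$ and $\chi_{2j}(g_0)=-w_{2j-1}/m$.
Since $-1=\zeta^{m/2}$, the extra term of Lemma~\ref{hilbert} and $\inv(\delta_j)$ add up to
\[\tfrac12\big(w_{2j-1}w_{2j}+s_jw_{2j-1}+t_jw_{2j}\big)+s_jt_j\inv(-1,-1)_m\]
By \eqref{Qblock} the sum over these blocks is $\kappa$. This proves \eqref{invbar}.

The $\gamma_i$ lie in a lattice that contains $\Lambda_B$ with index $f$, so $fE\in\ext^2\Lambda_B$ by elementary divisors.
Put $\Pi=(a+\kappa-E)\wedge\exp B$. By Lemma~\ref{exterior}(c) and \eqref{invbar},
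\[Nf\,\Pi\equiv\inv_Z(\bar\alpha)\,\omega\pmod{\ext\Lambda}\]
Since $\omega$ is primitive and $Z$ is a local field, $|Nf\,\Pi|=\ind(\bar\alpha)$.
By Proposition~\ref{reduce}, $\ind(\alpha)=Nf\,|Nf\,\Pi|=\lcm(Nf,|\Pi|)$.
\end{proof}

\begin{Example}
Let $p$ be odd, $K=\Q_p(\mu_p)$, $F=K((x_1))((x_2))$, and $\ell=m=p$. Let $\chi_i(g_j)=\delta_{ij}/p^2$ for $i=1,2$, and
\[\alpha=(\chi_1,x_1)+(\chi_2,x_2)+(x_1,x_2)_p\]
Then $N=p$, $f=p^2$ and $E=h_{12}p^{-4}\e_1\wedge\e_2$.
The index is $p^4$ if $(u_1,u_2)_p\neq0$, and $p^3$ otherwise.
In both cases $p\alpha$ has period $p$ and index $p^2$.
So in the second case no skew-symmetric matrix $A$ satisfies $\ind(j\alpha)=|\pfaff(jA)|$ for all $j$,
for it would have two blocks of order $p^2$. Thus Theorem~\ref{main} cannot be carried over unchanged.
\end{Example}

\section{Cyclic Decomposition in the Whole Brauer Group}\label{decomp}

\begin{Theorem}\label{class}
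Let $F$ be a local field of any dimension $\geq1$. The following are equivalent.
\begin{enumerate}[\rm(a)]
\item Every division algebra over $F$ is a tensor product of cyclic algebras.
\item Every division algebra over $F$ is cyclic.
\item $F$ has dimension one, or $F\simeq K((t))$ for a one-dimensional local field $K$ that is not an extension of $\Q_2$ of odd degree.
\end{enumerate}
\end{Theorem}

Dimension one is Hasse's theorem. In dimension $d\geq3$, $F$ has a henselian valuation with value group $\Z^{d-1}$ and a local
residue field. In dimension two, $F$ either is $K((t))$ or has mixed characteristic.
So the theorem follows from the next three propositions.

\begin{Proposition}
Assume \eqref{setup}, with $k=K$ a local field of residue characteristic $p$, and $|\Gamma/p|\geq p^2$.
Then $F$ has a noncyclic division algebra of period and index $p^2$.
\end{Proposition}

\begin{proof}
Let $\chi_1\in\X(K)$ have order $p$ and be unramified for the discrete valuation of $K$.
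Let $\chi_2\notin\langle\chi_1\rangle$ have order $p$, and put $Y=\langle\chi_1,\chi_2\rangle$.
If $K$ contains a primitive $p$-th root of unity, we take $\chi_2$ to be the Kummer character of a unit.
This is possible, as the units modulo $p$-th powers have rank $[K:\Q_p]+1$.
In that case $Y$ consists of Kummer characters of units, so $\chi_1$ lies in the radical of the Hilbert pairing on $Y$.

Let $\inv(\beta)=1/p^2$, let $v(x_1),v(x_2)$ be independent in $\Gamma/p$, and put
\[\alpha=\beta+(\chi_1,x_1)+(\chi_2,x_2)\]
The index is $p^2$ by Proposition~\ref{reduce}, and $p\alpha=p\beta\neq0$.

Suppose a cyclic extension $L/F$ of degree $p^2$ splits $\alpha$. Then $\overline L$ splits $p\beta$, so $p$ divides $[\overline L:K]$.
If $v(x_1),v(x_2)$ were independent in $\Gamma_L/p$, then $\overline L$ would kill $Y$ by \ref{facts}(a), and $L/F$ would not be cyclic.
Hence $[\overline L:K]=[\Gamma_L:\Gamma]=p$, and exactly one line in the span of $v(x_1),v(x_2)$ dies in $\Gamma_L/p$.
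After a basis change,
\[\alpha=\beta+(\psi_1,y_1)+(\psi_2,y_2)\]
where $\psi_1,\psi_2$ is a basis of $Y$, $v(y_2)\notin p\Gamma_L$, and $y_1=u\pi^p$ with $\pi\in L$ and $u$ a unit of $L$.
By \ref{facts}(a), $\overline L=K(\psi_2)$ and $\beta_{\overline L}+(\psi_1,\bar u)=0$.
Put $b=\mathrm N_{\overline L/K}(\bar u)$. Corestriction gives
\[(\psi_1,b)=-p\beta\neq0,\qquad(\psi_2,b)=0\]
For $\sigma\in\Gal(L/F)$ we have $\sigma u/u=(\pi/\sigma\pi)^p$, so $b$ is a $p$-th power in $\overline L$.
It is not one in $K$, so $\overline L=K(b^{1/p})$. This extension is Galois, so $K$ contains a primitive $p$-th root of unity
and $(b)_p^*$ generates $\langle\psi_2\rangle$.
The last display now shows that the Hilbert pairing on $Y$ is nondegenerate, a contradiction.
\end{proof}

\begin{Proposition}
Let $F=K((t))$ with $K$ a local field. Period equals index over $F$.
A division algebra over $F$ is noncyclic if and only if $K$ is an extension of $\Q_2$ of odd degree, and the $2$-primary part of its class is
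$\beta+(-1,t)_2$ with $\beta\in\Br(K)$ of order at least $4$.
\end{Proposition}

\begin{proof}
We may assume that the class $\alpha$ has period $n>1$, a power of a prime $\ell$.

Suppose $\ell=p=\car K$. Then $\alpha$ has a purely inseparable splitting field $L$ of degree $n$,
by \cite[Theorem 3.3]{AJ}; see the proof of \cite[Proposition 3.5]{Ch14}.
If $L/F$ is not simple then $[L:FL^p]\geq p^2=[L:L^p]$, so $F^{1/p}\subset L$ and $[L:F^{1/p}]=n/p^2$.
This is impossible, since Frobenius identifies $\alpha_{F^{1/p}}$ with $p\alpha$, which has period $n/p$.
A $p$-algebra with a simple purely inseparable maximal subfield is cyclic \cite[Chapter VII]{Al}, so we are done in this case.

Otherwise we are in \eqref{lsetup}, and $\alpha=\beta+(\chi,t)$ has period and index $n=\lcm(|\beta|,|\chi|)$.
If $\chi$ is a multiple of a character $\psi\in\X(K)$ of order $n$, then $F(\psi)$ splits $\alpha$, which is therefore cyclic.
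By the structure of $G$ this happens if $|\chi|=n$, if $n\mid m$, or if $\chi(g_0)=0$.
So assume $n=|\beta|>\max(m,|\chi|)$ and $e=|\chi(g_0)|>1$.

It suffices to find $\psi$ of order $n$, $b\in K^\times$ and $c\in\ell\Z$ with
\begin{equation}\label{want}
\chi=c\psi-(b)_e^*,\qquad|(\psi,b)|=n
\end{equation}
For then we may rescale $\psi$ and $c$ so that $(\psi,b)=\beta$, and $\alpha=(\psi+(t)_e^*,\,bt^c)$.

Suppose $|\chi|>e$, and let $\chi'=(|\chi|/\ell)\chi$. Choose $b$ with $\inv(b,\zeta)_e=-\chi(g_0)$ and $(\chi',b)\neq0$.
If $\chi'\in\langle(\zeta)_\ell^*\rangle$ the first condition implies the second, and otherwise the two are independent.
Then $\chi+(b)_e^*$ kills $g_0$ and has order $|\chi|$, so it equals $c\psi$ with $c=n/|\chi|$ and $|\psi|=n$.
As $\frac n\ell\psi=\chi'$, we have \eqref{want}.

Suppose $|\chi|=e$, and write $\chi=-(b)_e^*$. Since $\chi(g_0)$ has order $e$, $(b,\zeta)_\ell\neq0$.
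If $b\notin\langle\zeta\rangle K^{\times\ell}$, its image in $G/G_0$ is part of a basis, and we obtain \eqref{want} with $c=0$.
Otherwise $(\zeta,\zeta)_\ell\neq0$. This forces $m=2$ and $(-1,-1)_2\neq0$.
So $K$ has odd degree over $\Q_2$, and $\chi=\varepsilon$.

In this last case suppose $\alpha$ is cyclic of degree $n\geq4$. Since $m=2$, we have
$\alpha=(\psi+i(t)_2^*,\,bt^c)$ with $\psi\in{}_n\X(K)$ and $b\in K^\times$. Thus
\[\beta=(\psi,b),\qquad\varepsilon=c\psi+i(b)_2^*+ic\,\varepsilon\]
Put $\psi'=\frac n2\psi\in2\X(K)$. The first equation gives $(\psi',b)\neq0$.
The second gives $2c\psi=0$, so $c$ is even and $c\psi\in\langle\psi'\rangle$.
Since $\varepsilon(g_0)\neq0=\psi'(g_0)$, $i$ is odd, and $(b)_2^*\in\varepsilon+\langle\psi'\rangle$.
But the Hilbert pairing of $\psi'$ with either $\varepsilon$ or $\psi'$ is $(\psi',-1)=0$. So $(\psi',b)=0$, a contradiction.
\end{proof}

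\subsection{Mixed Characteristic}\label{mixed}
Let $F$ be complete and discretely valued of characteristic $0$, with valuation ring $O$ and residue field $\F_q((T))$ of characteristic $p$.
Let $W$ be the Witt ring of $\F_q$, and $O_1$ the $p$-adic completion of $W((T))$.
By Cohen's theorem $F$ is a finite totally ramified extension of $F_1=O_1[1/p]$. We use three results.
\begin{enumerate}[\rm(a)]
\item Period equals index for classes of $p$-power order over $F$ \cite{Ch22}.
\item Kato's isomorphisms $\inv:\rH^3(-,\Q/\Z(2))\to\Q/\Z$ for $F$ and $F_1$ commute with corestriction.
The pairing $\langle\alpha,z\rangle=\inv(\alpha\cup z)$ identifies $\Br(F_1)$ with the group of continuous characters
of finite order of $F_1^\times$ \cite{Ka}. In the topology concerned the subgroups $(1+p^jO_1)(1+TW[[T]])$ are open.
\item Let $\widehat\Omega$ be the $p$-adic completion of $\Omega^1_O$, a finitely generated $O$-module of rank one.
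For each $n$ there is a homomorphism $\Exp:\widehat\Omega\to K_2(F)/p^n$ with
$\Exp(x\,db)=\{\exp(p^2xb),b\}$ for $x,b\in O$, $b\neq0$; see \cite{Ku98} and \cite[9.1]{Ku00}.
\end{enumerate}
Since $d$ kills $\Z_p$, it follows from (c) that for all $x\in O$,
\begin{equation}\label{kills}
\{\exp(p^3x),p\}=0,\qquad\Exp(p^2dx)=-\{\exp(p^2x),\exp(p^2)\}=0
\end{equation}

\begin{Proposition}
Assume \eqref{mixed}. Then $F$ has a noncyclic division algebra whose period and index are the same power of $p$.
\end{Proposition}

\begin{proof}
We attach a differential form to a Brauer class. For a cyclic class this form is a logarithmic form times an almost constant function,
and we choose a form that is not of this kind.

Extend the derivation $\partial=T\,d/dT$ from $F_1$ to $F$. It commutes with $\Tr=\Tr_{F/F_1}$.
The map $dx\mapsto\partial x$ identifies $\widehat\Omega$ modulo torsion with a fractional ideal $\mathfrak d$ of $F$.
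Let $\rho_1:F_1\to\Q_p$ be the trace of the constant coefficient, and put $\rho=\rho_1\circ\Tr$.
Then $\rho\circ\partial=0$. If $\rho(xO)\subset p^j\Z_p$, then $p^{-j}x$ lies in the inverse different of $F/F_1$.

\smallskip\noindent{\bf I.} {\it The class.} Let $M$ be a large integer, and put
\[n=3M,\qquad g=pT^{p^{M+1}}-T^{p^M}\in O_1^\times\]
Note that $p^Mg\in\partial O_1$. Let $\varphi$ be the Frobenius lift on $O_1$ with $\varphi(T)=T^p$.
Define $\phi:F_1^\times\to\Q_p/\Z_p$ by $\phi(p)=0$ and
\[\phi(u)=p^{-n}\rho_1\Big(T^{p^{M+1}}\cdot\tfrac1p\log\big(u^p/\varphi(u)\big)\Big)\qquad(u\in O_1^\times)\]
This character is killed by $p^n$, and is trivial on $1+p^{n+1}O_1$ and $1+TW[[T]]$.
By \ref{mixed}(b) it defines a class in $\Br(F_1)$. Let $\alpha$ be its restriction to $F$, so that $p^n\alpha=0$.
Since $\rho_1\circ\varphi=\rho_1$, we have
\[\langle\alpha,\exp(p^2x)\rangle=\phi\big(\exp(p^2\Tr x)\big)=p^{1-n}\rho(gx)\qquad(x\in O)\]
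Suppose the division algebra of $\alpha$ is cyclic. By \ref{mixed}(a), $\alpha=(\theta,b)$ with $p^n\theta=0$.
We derive a contradiction for large $M$. Below, $c$ denotes a positive integer that is enlarged finitely many times.
It depends only on $F/F_1$, and not on $M$, $\theta$ or $b$.

\smallskip\noindent{\bf II.} {\it A logarithmic derivative.}
There is an integer $r\geq1$, depending only on $F$, such that
\[b^r=p^iu,\qquad u=b_1\exp(p^2y),\qquad i\in\Z,\ b_1\in O_1^\times,\ y\in O\]
Put $\lambda=\partial u/u=\partial b_1/b_1+p^2\partial y\in\mathfrak d$.
Choose $c_0\geq2$ such that $p^{c_0}$ kills the torsion of $\widehat\Omega$.
Then $\eta\mapsto-\inv(\theta\cup\Exp(p^{c_0}\eta))$ induces an additive map $\Theta:\mathfrak d\to p^{-n}\Z_p/\Z_p$.
By \eqref{kills}, with $r'=rp^{c_0+1}$,
\begin{equation}\label{Theta}
\Theta(\partial O)=0,\qquad\Theta(x\lambda)=r\langle\alpha,\exp(p^{c_0+2}x)\rangle=r'p^{-n}\rho(gx)\quad(x\in O)
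\end{equation}
If $\lambda\in p^j\mathfrak d$ with $j\leq n$, then $p^{n-j}\Theta(x\lambda)=0$ for all $x\in O$, so $r'\rho(O)\subset p^j\Z_p$ and $j\leq c$.
Hence for large $M$ we have $\lambda\neq0$, and $h=g/\lambda$ satisfies $p^ch^{\pm1}\in O$.
For $z\in p^cO$ we may take $x=\partial z/\lambda$ in \eqref{Theta}. This gives
\[r'\rho(z\,\partial h)=-r'\rho(h\,\partial z)\in p^n\Z_p\]
So $p^c\partial h\in p^nO$, and likewise $p^c\partial(h^{-1})\in p^nO$.
Put $I_j=\partial O+p^jO$ and $I_j'=\partial O_1+p^jO_1$. By the Leibniz rule,
\begin{equation}\label{I}
p^ch^{\pm1}I_j\subset I_j\quad\text{for $0\leq j\leq n$},\qquad\text{and}\qquad\Tr(I_j)\subset I_j'
\end{equation}

\smallskip\noindent{\bf III.} {\it The contradiction.}
Since $p^Mg\in I_n$, \eqref{I} gives $p^{M+c}\lambda\in I_n$. Taking traces,
\begin{equation}\label{exact}
p^{M+c}\,\partial b_1/b_1\in I_n'
\end{equation}
We claim $\partial b_1/b_1\in I_M'$ if $M\geq c$.
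If $\bar b_1=\bar b_2^{\,p^j}$ with $b_2\in O_1^\times$, then
\[\partial b_1/b_1\equiv p^j\,\partial b_2/b_2\pmod{\partial O_1}\]
because $\log(1+pO_1)\subset O_1$. So the claim holds if $\bar b_1$ is a $p^M$-th power.
Otherwise take $j<M$ maximal. Then $\partial\bar b_2/\bar b_2=\sum\gamma_iT^i$ is nonzero, and
$\gamma_{pi}=\gamma_i^p$, since the Cartier operator fixes logarithmic forms.
So $\gamma_i\neq0$ for some $i$ divisible by $p^n$. But the coefficient of $T^i$ in any element of $I_n'$ is divisible by $p^n$.
By \eqref{exact}, $M+c+j\geq3M$, which is false. This proves the claim.

Hence $\lambda\in I_M$. Since $g=h\lambda$, \eqref{I} gives $p^cg\in I_M$, and taking traces, $p^cg\in I_M'$.
The coefficient of $T^{p^M}$ in $p^cg$ is $-p^c$, while in any element of $I_M'$ it is divisible by $p^M$.
This is a contradiction when $M>c$.
\end{proof}

\end{document}
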